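\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Witt Vectors and Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a geometrically irreducible projective variety $X$ over $\F_q$ has Witt-rational singularities and trivial Chow group of $0$-cycles over $\overline{\F_q(X)}$, then $|X(\F_q)|\equiv 1$ modulo $q$ by a theorem of Blickle and Esnault. Their proof rests on the rigid cohomology of singular and open varieties. We give a short proof without rigid cohomology. A linear form on $0$-cycles shows that the higher Witt vector cohomology of $X$ is torsion (Proposition \ref{vanish}). That Witt vector cohomology counts points modulo $q$ then comes down to the vanishing of the trace of a commutator (Proposition \ref{count}).
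\end{abstract}
\maketitle

\section{Introduction}

If a smooth projective variety over $k=\F_q$ has trivial Chow group of $0$-cycles over the algebraic closure of its function field, then Esnault's theorem \cite{Es} says that it has one rational point modulo $q$. Blickle and Esnault \cite{BE} extended this to a class of singular varieties. Rigid cohomology enters their argument in three places. To make a cycle act on the cohomology of a singular variety, they embed the variety in projective space and use cycle classes with supports, purity, and the K\"unneth formula and duality with supports. They then use a bound from \cite{Es} on the slopes of classes supported on a divisor. Finally, to count points, they use the trace formula of \'Etesse and Le Stum \cite{ELS} and the comparison theorem of Berthelot, Bloch and Esnault \cite{BBE}, which in turn depends on cohomological descent \cite{Ts}. We show that all of this can be avoided.

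Write $q=p^a$, $W=W(k)$ and $K=W[1/p]$. The subscript $K$ means that $p$ is inverted. Chow groups have rational coefficients. An {\it alteration} of an integral scheme is a proper, surjective, generically finite morphism from a smooth connected variety. Following \cite{BE}, Definition 2.3, a variety $X$ has {\it Witt-rational singularities} if, for some finite extension $k'$ of $k$ and some generically \'etale alteration $\sigma:Y\to X'=X\times_kk'$, the morphism
\begin{equation}\label{split}
\sigma^*:W\sO_{X',K}\to R\sigma_*W\sO_{Y,K}
\end{equation}
has a left inverse in the derived category of abelian Zariski sheaves. The theorem to be proven is the following (\cite{BE}, Theorem 1.1).

\begin{thm}\label{main}
Suppose that $X$ is a geometrically irreducible projective variety over $k=\F_q$ with Witt-rational singularities, and that $CH_0(X\times_k\overline{k(X)})=\Q$. Then $|X(k)|\equiv 1$ modulo $q$.
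\end{thm}

It follows from two independent statements, neither of which restricts the singularities.

\begin{prop}\label{vanish}
Let $X$ be a projective $k$-scheme and $Y$ a connected smooth proper $k$-scheme with $CH_0(X\times_k\overline{k(Y)})=\Q$. Then for every $k$-morphism $\sigma:Y\to X$ and every $i>0$, the map
\[
\sigma^*:H^i(X,W\sO_X)_K\to H^i(Y,W\sO_Y)_K
\]
is zero.
\end{prop}

The proof, in section \ref{cycles}, needs no action of cycles on the cohomology of $X$. A class on $X$ and a class on $Y$ define, by integration over smooth varieties, a linear form on $CH_0(X\times_kk(Y))$. This form vanishes on constant points, hence everywhere.

Let $F$ be the Frobenius of $W\sO_X$. Its power $\Phi=F^a$ is $W$-linear.

\begin{prop}\label{count}
For every projective $k$-scheme $X$ one has
\[
|X(k)|\equiv\sum_i(-1)^i\Tr\big(\Phi\,|\,H^i(X,W\sO_X)_K\big)\pmod{qW}.
\]
\end{prop}

This congruence is a consequence of \cite{BBE}, Corollary 1.3. So a reader who grants \cite{BBE}, as is done in \cite{BE}, needs only section \ref{cycles}. But it has an elementary proof, given in section \ref{points}, whose only geometric input is the finiteness of coherent cohomology. The observation is that $\Phi V^a=q$, where $V$ is the Verschiebung. Thus $\Phi$ modulo $q$ factors through Witt vectors of length $a$, whose cohomology is finite. This gives a trace modulo $q$ even after twisting by line bundles, and there the equation $x^qy-xy^q$ of the rational points produces commutators.

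Altogether, the substantial results we use are de Jong's theorem and classical properties of the crystalline cohomology of smooth proper varieties. They are listed in section \ref{facts}, and the proof in \cite{BE} depends on them as well.

\medskip
{\it Acknowledgments:} The plan of showing that $\sigma^*$ is both injective and zero is that of \cite{BE}. The use of the generic point is Bloch's \cite{Bl2}, and the linear form on $0$-cycles is in the spirit of Mumford \cite{Mu}. Working with the top slopes, which smaller varieties do not carry, goes back to Ekedahl \cite{Ek}. For smooth $X$, Kahn \cite{Kah} avoided rigid cohomology by means of alterations and birational motives. The analogue of Proposition \ref{count} modulo $p$ is due to Katz \cite{Kat}. Our argument is modelled on the elementary treatments modulo $p$ by Fulton \cite{Fu1} and Anderson \cite{An}. Its extension modulo $q$ is, to our knowledge, new; the variant for truncated Witt vectors in \cite{Ch} is deduced from \cite{BBE}.

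\section{Witt vector cohomology and rational points}\label{points}

In this section $X$ is a closed subscheme of $\P^N_k$. We write $[z]=(z,0,0,\dots)$, and recall that $FV=VF=p$ and $[z](w_0,w_1,\dots)=(zw_0,z^pw_1,\dots)$.

\subsection{Finiteness}
For a coherent ideal $\sI\subset\sO_X$, let $W\sI$ and $W_n\sI$ be the sheaves of Witt vectors with all components in $\sI$. The following is classical (compare \cite{BBE}, Proposition 2.10).

\begin{lem}\label{finite}
The $W$-module $H=H^i(X,W\sI)$ is the direct sum of a free module of finite rank and of cyclic torsion modules.
\end{lem}

\begin{proof}
The sheaves $W_n\sI$ are successive extensions of copies of $\sI$, so they have finite cohomology groups. By the Mittag-Leffler criterion $H=\varprojlim H^i(X,W_n\sI)$. Thus $H$ is a compact $W[[T]]$-module, with $T$ acting as $V^a$, and $H/TH\subset H^i(X,W_a\sI)$ is finite. By Nakayama's lemma $H$ is finitely generated over $W[[T]]$ and is killed by a nonzero power series. Hence its $p$-power torsion has finite exponent, and so is a direct sum of cyclic $W$-modules. The quotient by this torsion is finitely generated over $W$ by Weierstrass preparation, hence free.
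\end{proof}

We may therefore define elements of $W$ by
\[
t(X,\sI)=\sum_i(-1)^i\Tr\big(\Phi\,|\,H^i(X,W\sI)_K\big),\qquad t(X)=t(X,\sO_X).
\]
If $\sI$ defines $D\subset X$, the long exact cohomology sequence gives
\begin{equation}\label{add}
t(X)=t(X,\sI)+t(D).
\end{equation}
If $\sI$ is nilpotent, then $W\sI$ is killed by a power of $F$, hence of $p$. Thus $t(X)=t(X_{\rm red})$. From now on in this section, $X$ is reduced, so $W\sO_X$ has no $p$-torsion.

\subsection{Traces modulo $q$}
Put $\Lambda=W/qW$. Let $\sP$ be a sheaf of $\Lambda$-modules on $X$ with finite cohomology groups, and let $\sC=\sF/q\sF$ for a torsion free sheaf of $W$-modules $\sF$. Then $R\Gamma(X,\sP)$ is represented by a bounded above complex $P$ of free $\Lambda$-modules of finite rank. Since $W$ is principal, $R\Gamma(X,\sC)=R\Gamma(X,\sF)\otimes^L_W\Lambda$ is represented by a bounded complex $C$ of free $\Lambda$-modules, possibly of infinite rank. Linear maps $u:\sC\to\sP$ and $v:\sP\to\sC$ induce maps between $C$ and $P$, unique up to homotopy. We set
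\[
\langle u,v\rangle=\sum_i(-1)^i\Tr(uv\,|\,P^i)\in\Lambda .
\]
The sum is finite because $C$ is bounded. Changing $u$ or $v$ by a homotopy changes $uv$ by $\partial e+e\partial$, where $e:P^i\to P^{i-1}$ is zero for almost all $i$, and this does not affect the sum. The pairing is bilinear. For maps $c:\sC\to\sC'$ and $b:\sP'\to\sP$ between sheaves of these two kinds, one has
\begin{equation}\label{cyclic}
\langle uc,v\rangle=\langle u,cv\rangle,\qquad \langle bu,v\rangle=\langle u,vb\rangle
\end{equation}
whenever the terms are defined. The first identity is trivial, and the second is $\Tr(AB)=\Tr(BA)$. Applied to homotopy equivalences, the same identities show that the choice of $C$ and $P$ does not matter.

\begin{lem}\label{compare}
If the endomorphism $\Phi$ of $\sC=W\sI/qW\sI$ factors as $vu$, with $u,v$ as above, then $t(X,\sI)\equiv\langle u,v\rangle$ modulo $q$.
\end{lem}

\begin{proof}
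As $W$ is principal, $R\Gamma(X,W\sI)$ is the sum of its shifted cohomology modules. By Lemma \ref{finite} it is represented by a bounded complex $M$ which is a direct sum of shifts of $W$, finite in number, and of shifts of complexes $W\xrightarrow{p^n}W$. Represent $\Phi$ by an endomorphism of $M$ and take $C=M/q$. The map $v:P\to C$ has finite image. So it lands in $M_0/q$ for a finite partial sum $M_0$, which we take to contain all the summands of the first type. Let $j:M_0\to M$ and $\pi:M\to M_0$ be the inclusion and the projection. Then $v=j\pi v$, and $vu$ is homotopic to $\Phi$. Writing $\Tr$ for the alternating trace, we get
\[
\langle u,v\rangle=\Tr(\pi vuj\,|\,M_0/q)\equiv\Tr(\pi\Phi j\,|\,M_0)\pmod q.
\]
The last term is $t(X,\sI)$, because $j_K$ and $\pi_K$ induce mutually inverse isomorphisms on cohomology.
\end{proof}

\subsection{A commutator}
Let $\sS=\bigoplus_{m\in\Z}\sO_X(m)$, a sheaf of reduced rings. A Witt vector $(z_0,z_1,\dots)$ over $\sS$ has {\it degree} $m$ if $z_j\in\sO_X(p^jm)$ for all $j$. The Witt vectors of degree $m$ form sheaves of $W$-modules $W\sO(m)\subset W\sS$ and $W_a\sO(m)\subset W_a\sS$, and degrees add under multiplication. These sheaves are the Teichm\"uller lifts of $\sO_X(m)$, see \cite{Ta}. Put
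\[
\sP_m=W_a\sO(-m),\qquad \sC_m=W\sO(-qm)/qW\sO(-qm).
\]
They are of the two kinds considered above, since $\sP_m$ is a successive extension of line bundles and $W\sS$ is torsion free. The kernel of the truncation $W\sO(-m)\to\sP_m$ is $V^aW\sO(-qm)$. As $\Phi V^a=q$, the map $\Phi$ induces
\[
\phi:\sP_m\to\sC_m .
\]
A global section $s$ of $W_a\sO((q-1)m)$ defines a map $s:\sC_m\to\sP_m$, by truncating and multiplying. We put $\tau(s)=\langle s,\phi\rangle$.

\begin{lem}\label{commutator}
Let $x,y$ be linear forms on $\P^N_k$ and $h=x^qy-xy^q$. Then $\tau([h]^{q-1})=0$.
\end{lem}

\begin{proof}
A global section $s$ of $W_a\sO((q-1)m-1)$ defines a map $\sC_m\to\sP_{m+1}$, and $[x]^q\phi=\phi[x]$ as maps $\sP_{m+1}\to\sC_m$. So \eqref{cyclic} gives
\begin{equation}\label{key}
\tau(s[x]^q)=\langle s,[x]^q\phi\rangle=\langle s,\phi[x]\rangle=\tau(s[x]),
\end{equation}
and likewise for $y$.

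Now $[h]$ and $G=[x]^q[y]-[x][y]^q$ agree modulo $V$. If two Witt vectors agree modulo $V^j$ with $j\ge1$, their $p$-th powers agree modulo $V^{j+1}$. Hence $[h]^{q/p}=G^{q/p}$ in $W_a\sS$. Since $q-1\ge q/p$, we obtain $[h]^{q-1}=s_0G$ with $s_0=[h]^{q-1-q/p}G^{q/p-1}$. The sections $s_0[x]$ and $s_0[y]$ have degree $(q-1)q-1$, so \eqref{key} yields
\begin{align*}
\tau([h]^{q-1})&=\tau(s_0[y][x]^q)-\tau(s_0[x][y]^q)\\
&=\tau(s_0[y][x])-\tau(s_0[x][y])=0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
It suffices to show that $t(X)$ is unchanged modulo $q$ when $X$ is replaced by its reduced intersection with $\{h=0\}$, for $h$ as in Lemma \ref{commutator}. Indeed, the common zeros of the forms $x_i^qx_j-x_ix_j^q$ are the rational points of $\P^N$. So finitely many such steps lead to the disjoint union of $|X(k)|$ copies of ${\rm Spec}\,k$, on which $t$ takes the value $|X(k)|$.

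Let $\sI\subset\sO_X$ be the ideal defined by $h^q$. By \eqref{add} we must show that $t(X,\sI)\equiv0$ modulo $q$. Put $d=\deg h$ and $\sC=W\sI/qW\sI$. A local section $w=(h^qb_0,h^qb_1,\dots)$ of $W\sI$ can be written
\begin{equation}\label{divide}
w=[h]w'+V^aw'',\qquad w'=(h^{q-1}b_0,h^{q-p}b_1,\dots,h^{q-q/p}b_{a-1},0,\dots),
\end{equation}
with $w'\in W\sO(-d)$ and $w''\in W\sI$. Let $r(w)\in\sP_d$ be the truncation of $w'$. Then $[h]r(w)$ is the truncation of $w$. Moreover $r(w)$ lies in the ideal $W_a(h\sS)$, on which multiplication by $[h]$ is injective because $\sS$ is reduced. These two properties characterize $r(w)$, so $r:\sC\to\sP_d$ is well defined and linear.

Let $\iota:\sC_d\to\sC$ be induced by multiplication by $[h]^q$, and consider
\[
\sC\xrightarrow{\ r\ }\sP_d\xrightarrow{\ \phi\ }\sC_d\xrightarrow{\ \iota\ }\sC .
\]
The composite is $\Phi$, since \eqref{divide} gives $\Phi w=[h]^q\Phi w'+qw''$. By the characterization of $r$, the map $r\iota$ is multiplication by $[h]^{q-1}$. Lemma \ref{compare}, \eqref{cyclic} and Lemma \ref{commutator} now give
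\[
t(X,\sI)\equiv\langle r,\iota\phi\rangle=\langle r\iota,\phi\rangle=\tau([h]^{q-1})=0.\qedhere
\]
\end{proof}

\section{Zero-cycles and alterations}\label{cycles}

\subsection{Smooth proper varieties}\label{facts}
For $T$ smooth and proper over $k$, let $H^j(T)=H^j_{\rm crys}(T/W)_K$. This is a finite dimensional $K$-vector space on which the Frobenius $\Phi$ of $T/k$ acts, preserving a lattice. Its {\it slopes} are the valuations of the eigenvalues of $\Phi$, where $q$ has valuation $1$. A superscript such as ${<1}$ denotes the summand with the indicated slopes. We use the following results.

\begin{enumerate}
\item[(A)] Every integral proper $k$-scheme has an alteration (\cite{deJ}, Theorem 4.1).
\item[(B)] There is a functorial isomorphism $H^j(T,W\sO_T)_K\cong H^j(T)^{<1}$ (\cite{Bl1}; \cite{Il}, II, 3.5).
\item[(C)] If $T$ is connected of dimension $n$, there is a trace $\int_T:H^{2n}(T)\to K$ with $\int_T\Phi\gamma=q^n\int_T\gamma$, and the resulting pairing of $H^j(T)$ with $H^{2n-j}(T)$ is perfect (\cite{Be}, Chapter VII).
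\item[(D)] For $S$ smooth and proper, cycle classes give a bilinear map $CH_n(S)\times H^{2n}(S)\to K$, written $(z,\gamma)\mapsto\int_z\gamma$. It satisfies $\int_{u_*[T]}\gamma=\int_Tu^*\gamma$ for every morphism $u:T\to S$ with $T$ as in (C) (\cite{GM}; \cite{Gr}, Chapter II).
\end{enumerate}

For $T$ as in (C), slope $\mu$ is dual to slope $n-\mu$. Since slopes are nonnegative, they are all at most $n$. By (D), an alteration $\pi:T'\to T$ satisfies
\begin{equation}\label{degree}
\int_{T'}\pi^*\gamma=\deg(\pi)\int_T\gamma .
\end{equation}

\subsection{A linear form on $CH_0$}

\begin{proof}[Proof of Proposition \ref{vanish}]
Let $n=\dim Y$ and $L=k(Y)$. Fix
\[
\alpha\in H^i(X,W\sO_X)_K,\qquad\beta\in H^{2n-i}(Y)^{>n-1}.
\]
By (B) and (C) it suffices to prove that $\int_Y\sigma^*\alpha\cup\beta=0$. Call a {\it model} a connected smooth proper $k$-scheme $T$ with a morphism $(f,g):T\to X\times Y$. By (B) it carries a class
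\[
\omega_T=f^*\alpha\cup g^*\beta\in H^{2n}(T),
\]
compatible with pull-back along morphisms over $X\times Y$.

\smallskip
{\it Step 1. If $T$ is a model of dimension $n$ and $g(T)\ne Y$, then $\int_T\omega_T=0$.}
Choose an alteration $A\to g(T)$, and an alteration $T'$ of a component of $T\times_{g(T)}A$ which dominates $T$. Then $T'\to T$ is an alteration, and $T'\to Y$ factors through $A$. The slopes of $A$ are at most $\dim A\le n-1$, so $\beta$ pulls back to zero on $A$. Thus $\omega_{T'}=0$, and we apply \eqref{degree}.

\smallskip
{\it Step 2. There is an additive map $\lambda$ from the $n$-cycles on $X\times Y$ to $K$ such that, for every model $T$ of dimension $n$,}
\begin{equation}\label{lambda}
\lambda\big((f,g)_*[T]\big)=\int_T\omega_T .
\end{equation}
For a subvariety $Z$ of dimension $n$, choose an alteration $T\to Z$ and put $\lambda(Z)=\deg(T/Z)^{-1}\int_T\omega_T$. Any two alterations of $Z$ are dominated by a third, so by \eqref{degree} this does not depend on $T$. This gives \eqref{lambda} if the image of $T$ has dimension $n$. Otherwise both sides vanish, by Step 1.

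\smallskip
{\it Step 3. If $\psi$ is a nonzero rational function on a subvariety $E\subset X\times Y$ of dimension $n+1$, then $\lambda(\dv\psi)=0$.}
Let $\rho:S\to E$ be an alteration. For every $n$-cycle $z$ on $S$ one has
\[
\lambda(\rho_*z)=\int_z\omega_S .
\]
Indeed, by (A) it suffices to check this for $z=u_*[T]$ as in (D), and then both sides equal $\int_T\omega_T$. Take $z=\dv(\rho^*\psi)$. The right hand side vanishes by (D), and $\rho_*z=\deg(\rho)\dv\psi$ by \cite{Fu2}, Proposition 1.4.

\smallskip
{\it Step 4. The map $\lambda$ is zero.}
By Step 1, $\lambda$ vanishes on the subvarieties which do not dominate $Y$. The subvarieties of dimension $n$ and $n+1$ which dominate $Y$ correspond, by taking generic fibers, to the closed points and the curves of $X_L$, compatibly with divisors of functions. So by Step 3, $\lambda$ factors through a linear form on $CH_0(X_L)$.

The map $CH_0(X_L)\to CH_0(X_{\bar L})=\Q$ is injective: a rational equivalence over $\bar L$ is defined over a finite extension of $L$, and can be pushed down at the cost of multiplying by the degree. Hence $CH_0(X_L)$ is spanned by any $0$-cycle of nonzero degree, for instance by the generic fiber of $x\times Y$ for a closed point $x\in X$. But $x\times Y$ is a disjoint union of models on which $\alpha$ vanishes, because $H^i(x,W\sO_x)=0$ for $i>0$. Thus $\lambda=0$.

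\smallskip
Applying \eqref{lambda} to the model $(\sigma,{\rm id}):Y\to X\times Y$, we obtain $\int_Y\sigma^*\alpha\cup\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma:Y\to X'=X\times_kk'$ be as in \eqref{split}. Cohomology on a noetherian space commutes with inverting $p$, so the left inverse shows that
\[
\sigma^*:H^i(X',W\sO_{X'})_K\to H^i(Y,W\sO_Y)_K
\]
is injective. The field $k'(Y)$ is finite over $k(X)$, so it has the same algebraic closure. By Proposition \ref{vanish}, applied over $k'$, the map $\sigma^*$ is zero for $i>0$. Since $H^i(X',W\sO_{X'})=H^i(X,W\sO_X)\otimes_WW(k')$, it follows that
\[
H^i(X,W\sO_X)_K=0\quad\text{for all } i>0 .
\]
As $X$ is geometrically integral, $H^0(X,W\sO_X)=W$, on which $\Phi$ is the identity. Proposition \ref{count} gives $|X(k)|\equiv1$ modulo $q$.
\end{proof}

\subsection{Example}
The nodal curve, mentioned in the introduction of \cite{BE}, shows the role of each statement. Let $X$ be a geometrically irreducible plane cubic with a node $x$, and $\sigma:\P^1\to X$ its normalization. The Chow group condition holds. The module $H^1(X,W\sO_X)$ is the cokernel of $W\to H^0(\sigma^{-1}(x),W\sO)$. It is free of rank one, and $\Phi$ acts on it by $\epsilon=1$ if the two branches are rational and by $\epsilon=-1$ otherwise. Proposition \ref{count} predicts $1-\epsilon$ points modulo $q$, and indeed $|X(k)|=q+1-\epsilon$. The map $\sigma^*$ is zero on $H^1$, as Proposition \ref{vanish} requires. What fails is the injectivity of $\sigma^*$, which is the only consequence of Witt-rationality we used.

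\end{document}
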